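\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Oa}{\mathcal{O}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Ya}{\mathcal{Y}}

\title{On the Instability of the Probability Hypothesis Density Filter\\
in Correctly Specified Linear Gaussian Models,\\
with Applications to Particle Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

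\begin{document}
\maketitle

\begin{abstract}
We show that the Probability Hypothesis Density (PHD) filter can depend chaotically on its initial condition even when its model is correct. For all survival and detection probabilities in $(0,1)$ we construct a stable, observable and nondegenerate linear Gaussian multi-target model, without spawning, with the following property. Two PHD filters that start at distance $\theta$, and process the same data drawn from the model, separate in $O(\log(2/\theta))$ steps and almost surely remain far apart most of the time. The optimal filter of the same model is stable. We deduce that particle and finite memory approximations of the PHD filter cannot in general be accurate uniformly in time: $N$ particles can lose the filter within $O(\log N)$ steps.

\medskip\noindent
{\bf Keywords:} measure-valued equations, multi-target filtering, PHD filter, Gaussian mixtures, filter stability, sensitive dependence on initial conditions, particle filters.
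\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a Markov transition on a state space $E$, let $\mu$ be a finite positive measure on $E$, and let $s,d\in(0,1)$. On an observation space $E^Y$ we are given probability densities $g(x,\cdot)$, $x\in E$, a positive integrable function $h$, and a sequence of finite counting measures $(\Ya_n)_{n\geq0}$. This article studies the long time behavior of the flow of positive measures
\begin{equation}\label{phd}
\gamma_{n+1}=\mu+s\int\gamma_n(dx)\left[1-d+\int\Ya_n(dy)\,
\frac{d\,g(x,y)}{h(y)+d\,\gamma_n(g(\cdot,y))}\right]M(x,\cdot).
\end{equation}
This is Mahler's PHD filter \cite{mahler}, written for the predicted intensities. It is a basic algorithm of multi-target tracking, in which $\gamma_n(O)$ estimates the number of targets in a region $O$. It is derived from the optimal filter by replacing the conditional law of the targets, at every step, by a Poisson law with the same intensity.

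Two questions decide whether such a recursion can be run indefinitely. Does it forget its initial condition? Do the errors of its numerical implementations stay small? Convergence over a fixed time horizon is known for particle implementations \cite{vsd,jsdv} and for Gaussian mixture implementations \cite{voma,clarkvo}, and time-uniform bounds for the flow without observations are proved in \cite{cddp}. For the filter itself, the closest earlier work is that of F. Caron, P. Del Moral, M. Pace and B.-N. Vo \cite[Section 3.4]{cdpv}. They answer both questions positively when $d$ is close to one, the birth rate is large and the clutter is weak, for observation sets of bounded size and likelihoods bounded above and below in the state variable.

The optimal filter needs no restriction of this kind. By a theorem of R. van Handel \cite{vh}, it is stable as soon as the signal is ergodic, the observations are nondegenerate and the data come from the model. It is natural to hope that the PHD filter inherits this property, at least in the linear Gaussian setting of B.-N. Vo and W.-K. Ma \cite{voma}. We know of no published result that decides the matter. We prove that it does not, for any value of $s$ and $d$ in $(0,1)$.

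The difficulty is that the data are not at our disposal. They are typical of the model used by the filter, and they contain arbitrarily long runs of empty scans, during which (\ref{phd}) is a strict contraction. The proof has three steps. First, the Poisson approximation creates a small bias, and we amplify it until the filter overlooks almost all the targets of some population. Second, the observations of such a population make the update divide one weight by another. With this operation the filter can imitate any smooth map, and in particular angle doubling. Third, we show that the resulting expansion is not undone by cancellations or by atypical data.

Several ideas are borrowed from other subjects. Embedding arbitrary dynamics in a system of competing populations goes back to S. Smale \cite{smale}. Noise is used to turn typical expansion into a positive Lyapunov exponent in \cite{ls,bxy}. Bounding the mean logarithm of a polynomial by its value at a degenerate parameter is the idea behind M. Herman's subharmonicity method \cite{herman}. The last step uses the queueing recursion of R. M. Loynes \cite{loynes}.

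Section~\ref{models} describes the probabilistic model and section~\ref{statements} states the results. Section~\ref{semigroup} introduces a class of models whose PHD semigroup is finite dimensional and determines what this semigroup can compute. Section~\ref{expansion} proves the instability theorem, and section~\ref{particles} applies it to approximation schemes. Three technical proofs are collected in the appendix.

\subsection{Linear Gaussian multi-target models}\label{models}

At each time new targets appear according to a Poisson process with intensity $\mu$. A target at $x$ is detected with probability $d$, and it then produces an observation with density $g(x,\cdot)$. It survives with probability $s$, and it then moves according to $M$. The measure $\Ya_n$ counts the observations of the targets together with a Poisson process of false alarms with intensity $h$. All these mechanisms are independent. Unless otherwise stated the initial population is Poisson with the stationary intensity
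$$
\gamma_\star=\sum_{k\geq0}s^k\mu M^k .
$$

We call the model {\em regular} if $E$ and $E^Y$ are Euclidean spaces and the following conditions hold.
\begin{itemize}
\item $M(x,\cdot)=\Na(Ax,Q)$ and $g(x,\cdot)$ is the density of $\Na(Bx,R)$, with $Q$ and $R$ positive definite.
\item The spectral radius of $A$ is less than one, and the pair $(A,B)$ is observable.
\item $\mu$ and $h$ are nonzero finite mixtures of nondegenerate Gaussians.
\end{itemize}
We write $\pi$ for the invariant Gaussian law of $M$.

The optimal filter of a regular model is stable. Indeed, \cite[Theorem 5.2]{vh} implies that for an aperiodic positive Harris recurrent signal, observed through a strictly positive likelihood, optimal filters with different initial laws merge almost surely in total variation. Here the population converges in total variation to its stationary law from every finite configuration. Since $d<1$ and $h>0$, the conditional law of $\Ya_n$ has a strictly positive density with respect to the law of the false alarms.

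\subsection{Statement of the main results}\label{statements}

For a finite family $\Oa$ of regions and a signed measure $\nu$ we set $\|\nu\|_\Oa=\max_{O\in\Oa}|\nu(O)|$. This seminorm compares estimated target counts, and it is dominated by the total variation norm.

\begin{theo}\label{main}
Let $s,d,\epsilon\in(0,1)$ and $0<r<\infty$. There exist a regular model with survival probability $s$, detection probability $d$ and $E^Y=\RR^3$, a finite family $\Oa$ of disjoint regions, and a constant $C$ with the following property. Let $\theta\in(0,1]$, and let $\gamma_n$ and $\gamma'_n$ be the PHD filters of the model, driven by the same observations drawn from the model, with
$$
\gamma_0=\gamma_\star\quad\mbox{and}\quad\gamma_0'=\gamma_\star+\theta\pi .
$$
Then
\begin{equation}\label{main1}
\PP\left(\|\gamma_n-\gamma'_n\|_\Oa\geq r\right)\geq1-\epsilon
\qquad\mbox{for every }n\geq C\log(2/\theta),
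\end{equation}
and almost surely
\begin{equation}\label{main2}
\liminf_{n\to\infty}\frac1n\,\#\left\{k<n:\ \|\gamma_k-\gamma'_k\|_\Oa\geq r\right\}\geq1-\epsilon .
\end{equation}
\end{theo}

The second result concerns two classes of randomized algorithms that return an estimate $\widehat\gamma_n$ of $\gamma_n$. An {\em $N$-particle scheme} is any algorithm that uses $\gamma_0$ only through its mass $\gamma_0(1)$ and $N$ independent samples from $\gamma_0/\gamma_0(1)$. The mean field model of \cite[Section 4.1]{cdpv} is an example. A {\em $b$-bit scheme} keeps a state $S_n\in\{0,1\}^b$, computes $S_{n+1}$ from $(n,S_n,\Ya_n)$, and computes $\widehat\gamma_n$ from $(n,S_n)$, with free access to the model and to a random seed independent of the data. Every finite precision implementation with a bounded number of particles or Gaussian components is of this type.

\begin{theo}\label{approx}
Consider the model constructed in theorem~\ref{main}, with $\epsilon\leq1/12$. There is a constant $C$ such that the inequality
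\begin{equation}\label{fail}
\PP\left(\|\widehat\gamma_n-\gamma_n\|_\Oa\geq r/2\right)\geq1/3
\end{equation}
holds in each of the following situations.
\begin{enumerate}
\item[(i)] For every $N$-particle scheme, it holds for some $n\leq C\log(2N)$ and some $\gamma_0$ with $\gamma_0(1)=\gamma_\star(1)$ and $\|\gamma_0-\gamma_\star\|_{\rm tv}\leq1/N$, the initial population being Poisson with intensity $\gamma_0$.
\item[(ii)] For every $b$-bit scheme, it holds for some $n\leq C(b+1)$, with $\gamma_0=\gamma_\star$.
\end{enumerate}
\end{theo}

Thus neither the stability theorem nor the time-uniform particle estimates of \cite{cdpv}, whose constants depend on $\gamma_0$ only through its mass, extend to all correctly specified models. The next elementary fact shows that the model in theorem~\ref{main} has to depend on $d$. It is proved in section~\ref{app3}.

\begin{prop}\label{positive}
Fix all the parameters of a regular model except $d$. If $d$ is close enough to $0$ or to $1$, then almost surely any two PHD filters merge exponentially fast in total variation.
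\end{prop}

A few comments delimit these results.
\begin{itemize}
\item The open intervals for $s$ and $d$ cannot be enlarged. For $s=0$ or $d=0$ the flow is an affine contraction. For $d=1$ the first empty scan resets it to $\mu$. For $s=1$ there is no stationary population.
\item The order $\log(2/\theta)$ is optimal. If $e^{-\delta}\gamma_n\leq\gamma_n'\leq e^{\delta}\gamma_n$, then (\ref{phd}) gives the same bounds at time $n+1$ with $2\delta$ in place of $\delta$, and $\pi\leq\gamma_\star$ in our model.
\item The construction allows $r\geq\gamma_\star(1)^{3/5}$. The disagreement therefore exceeds the standard deviation of the total number of targets.
\item Our models have a large state dimension and many birth components, and we do not make these numbers explicit. The theorems rule out a general stability theory. They do not decide whether particular low dimensional models, such as the nearly constant velocity model, are stable.
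\end{itemize}

We use the following notation. We write $\nu(f)$ for the integral of $f$, and we treat measures on a finite set as row vectors, with $\ell^1$ norm $\|\cdot\|_1$. We set $\log^\pm x=\max(\pm\log x,0)$, and $\log^+(0/x)=0$ for all $x\geq0$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Semigroup description}\label{semigroup}

\subsection{Network models}

\begin{defi}
A network consists of a finite set $V$ of nodes, a Markov matrix $P$ on $V$, a nonzero vector $\beta\geq0$ of birth rates, a clutter level $\eta>0$, and a map $j:V\to\{0,\ldots,K-1\}$ whose level sets are called cells. We require a node $o$ with $j(o)=0$ and an integer $L\geq1$ such that $P(o,o)=1$ and $P^L(v,o)=1$ for all $v$.
\end{defi}

A network carries a stationary population, indexed by $n\in\mathbb Z$, with Poisson births of intensity $\beta$, survival probability $s$, motion $P$ and detection probability $d$. Its intensity is $w_\star=\sum_ks^k\beta P^k$. At each time each cell also receives a Poisson number of false alarms with mean $\eta$. A {\em report} is a detection or a false alarm. We write $\Ra_n$ for the set of reports at time $n$, $N_n$ for their number, and $j_y$ for the cell of a report $y$.

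Let $\Ga$ be the $\sigma$-field generated by these discrete data at all times, together with any auxiliary randomness independent of the model. Given $\Ga$, we attach to the reports independent variables $u_y\sim\Na(0,I_2)$ and $z_y$, where $z_y\sim\Na(0,1)$ for a detection and $z_y\sim\Na(1,1)$ for a false alarm. Let $\Fa_n$ be generated by $\Ga$ and the variables attached to the reports at times less than $n$.

Fix $\sigma>0$ and put $p_j=(j,j^2)\in\RR^2$. We identify a report $y$ with the point $(\sigma p_{j_y}+u_y,z_y)$ of $\RR^3$, and we set
\begin{equation}\label{marks}
\xi_y=\frac1{\zeta_y}=\frac\eta d\,e^{z_y-1/2},\qquad
\chi_y(j)=\exp\left(\sigma\langle u_y,p_j-p_{j_y}\rangle-\frac{\sigma^2}2|p_j-p_{j_y}|^2\right).
\end{equation}
We call $\xi_y$ the {\em mark} of $y$. For a measure $w$ on $V$, $w[j]$ denotes the mass of cell $j$.

\begin{lem}\label{embed}
For every network and every $\sigma>0$ there are a regular model and probability measures $(\Lambda_v)_{v\in V}$ on its state space with the following properties. The observation process has the law of $(\sum_{y\in\Ra_n}\delta_y)_{n\geq0}$, and we have $\pi=\Lambda_o$ and $\gamma_\star=\sum_vw_\star(v)\Lambda_v$. The PHD filter preserves the form $\gamma_n=\sum_vw_n(v)\Lambda_v$, with $w_{n+1}=\beta+s\,\widehat w_nP$ and
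\begin{equation}\label{rec}
\widehat w_n(v)=w_n(v)\Big[1-d+\sum_{y\in\Ra_n}\frac{\zeta_y\,\chi_y(j(v))}{Z_y}\Big],
\qquad Z_y=\sum_j\chi_y(j)\left(1+\zeta_yw_n[j]\right).
\end{equation}
Moreover, there is a family $\Oa=(O_j)_{j<K}$ of disjoint regions such that
\begin{equation}\label{regions}
|\gamma_n(O_j)-w_n[j]|\leq6\,\sigma^{-2}\,w_n(V).
\end{equation}
\end{lem}

\begin{proof}
Take $E=(\RR^3)^L$ and
$$
A(x_0,\ldots,x_{L-1})=(x_1,\ldots,x_{L-1},0),\qquad Bx=x_0,\qquad Q=\frac{I}{2L},\qquad R=\frac I2 .
$$
The block diagonal matrix $\Sigma$ with blocks $\frac{L-k}{2L}I_3$, $0\leq k<L$, satisfies $A\Sigma A^T+Q=\Sigma$. Put $q(v)=(\sigma p_{j(v)},0)$. Let $\Lambda_v$ be the law of $(q(V_0),\ldots,q(V_{L-1}))$ plus an independent $\Na(0,\Sigma)$ vector, where $(V_k)$ is the chain with matrix $P$ started at $v$. With $\varphi$ the standard Gaussian density on $\RR^3$, set
$$
\mu=\sum_v\beta(v)\Lambda_v\quad\mbox{and}\quad h(y)=\eta\sum_j\varphi\big(y-(\sigma p_j,1)\big).
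$$
This model is regular. Under $\Lambda_v$ the block $x_0$ has law $\Na(q(v),I/2)$ and is independent of $Ax$. Since $q(V_L)=0$, it follows that
$$
\int\Lambda_v(dx)\,g(x,y)\,M(x,\cdot)=\varphi(y-q(v))\sum_{v'}P(v,v')\Lambda_{v'} .
$$
By iteration, the potential observations of a target with initial law $\Lambda_v$ are distributed as $(q(V_k))_k$ plus independent standard Gaussian vectors. This identifies the observation process. Integrating over $y$ identifies $\pi$ and $\gamma_\star$. Substituting the identity in (\ref{phd}), and using $\varphi(y-(\sigma p_j,1))=e^{z_y-1/2}\varphi(y-(\sigma p_j,0))$, gives (\ref{rec}).

Finally, the sets $O_j=\{x:|Bx-(\sigma p_j,0)|<\sigma/2\}$ are disjoint, and $\Lambda_v(O_{j(v)})\geq1-6\sigma^{-2}$ by Chebyshev's inequality.
\end{proof}

Replacing $\chi_y(j)$ by $1_{j=j_y}$ in (\ref{rec}) gives the {\em resolved recursion}
\begin{equation}\label{res}
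\widehat w_n(v)=w_n(v)\Big[1-d+\sum_{y\in\Ra_n:\ j_y=j(v)}\frac1{\xi_y+w_n[j(v)]}\Big].
\end{equation}
It describes a sensor that never confuses two cells. In both recursions a report adds at most one unit of mass, so that
\begin{equation}\label{mass}
w_{n+1}(V)\leq\beta(V)+s\,(w_n(V)+N_n).
\end{equation}

\subsection{Universality of the resolved semigroup}

Throughout this subsection weights evolve by (\ref{res}). We assemble networks from {\em wires}. A wire is a Poisson population of targets. It carries a deterministic {\em intensity}, which is the true mean number of targets, and a random {\em weight}, which is the mass assigned by the filter. Two operations are allowed.
\begin{itemize}
\item A {\em routing} takes no time. Each target is sent to a new wire according to a sub-Markov matrix $a$, or else it is discarded, and newborn targets with intensities $b$ are added. Intensities and weights are both transformed by $x\mapsto xa+b$.
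\item A {\em scan} takes one time step. Each wire becomes a new node, and these nodes are grouped into new cells. Intensities are multiplied by $s$, and weights by $s$ times the bracket in (\ref{res}).
\end{itemize}
The routings between two scans compose to a single routing, which defines $P$ and $\beta$. Discarded targets move to $o$, except that a target discarded before its first scan is simply not born.

A {\em circuit} is a finite sequence of these operations, with input wires entering at a common time and output wires leaving at a common time. The time between the two is its {\em duration}. Operations may also take place before the inputs enter, and the number of such earlier scans is the {\em lead}. Since networks are time homogeneous, a new run of a circuit starts at every time step. Two runs never occupy one of its cells simultaneously, and the statements below concern a single run. Copies of a circuit always use disjoint cells.

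\begin{lem}\label{cell}
Fix $\eta,\delta>0$, $\lambda_+<\infty$ and a compact interval $I\subset(0,\infty)$. Consider a cell whose targets have total intensity $\lambda m$, with $\lambda\leq\lambda_+$. Outside an event of probability at most $Ce^{-cm}$, the function $x\mapsto\sum_y(\xi_y+mx)^{-1}$, where the sum runs over the reports of the cell, is within $\delta$ of $d\lambda/x$ in $C^1(I)$.
\end{lem}

\begin{proof}
The number of reports is Poisson with mean $d\lambda m+\eta$, and the number of those with $\xi_y>\sqrt m$ is Poisson with mean $o(m)$. Each deviates from its mean by more than a fixed multiple of $m$ with exponentially small probability. Every term of the sum is $O(1/m)$ in $C^1(I)$, and it equals $1/(mx)+O(m^{-3/2})$ in $C^1(I)$ when $\xi_y\leq\sqrt m$.
\end{proof}

A {\em source} is a circuit with no input and one output, of intensity $\lambda>0$ and weight $w$. Its {\em ratio} is $\EE(w)/\lambda$. An exact Bayesian computation would always give ratio one. The weight $w$ is bounded below by a positive constant, since every bracket is at least $1-d$. By (\ref{mass}) it is at most a constant plus the number of reports in the run, so it has finite exponential moments. Copies of a source are independent.

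\begin{lem}\label{source}
There is $\eta>0$, depending only on $s$ and $d$, for which there are sources of arbitrarily small ratio.
\end{lem}

\begin{proof}
{\em A first bias.} Suppose first that there are no false alarms and that all marks vanish. A newborn wire of intensity $1$ is scanned twice, alone in its cell. Before its $i$th scan, let $n_i$ be its number of targets, $\lambda_i=s^{i-1}$ its intensity and $w_i$ its weight, and put $e_i=n_i-w_i$. The number of detections is $dn_i+\nu_i$, where $\nu_i$ is conditionally centered and $\EE(\nu_i^2)=d(1-d)\lambda_i$. For $i=1,2$ we have
$$
\widehat w_i=w_i+de_i+\nu_i,\qquad n_i-\widehat w_i=(1-d)e_i-\nu_i .
$$
Hence $\EE(e_i)=0$ for $i\leq3$, and $b_i=\EE(w_ie_i)$ satisfies
$$
b_{i+1}=s^2\,\EE\big(\widehat w_i(n_i-\widehat w_i)\big)
=s^2(1-d)\left[b_i+d\left(\EE(e_i^2)-\lambda_i\right)\right].
$$
Since $n_i$ is Poisson, $\lambda_i={\rm Var}(w_i)+2b_i+\EE(e_i^2)$. Therefore
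$$
b_{i+1}=s^2(1-d)\left[(1-2d)b_i-d\,{\rm Var}(w_i)\right].
$$
From $w_1=1$ and ${\rm Var}(w_2)=s^2d$ we get $b_1=b_2=0$ and $b_3=-s^4d^2(1-d)<0$.

At the third scan the wire shares its cell with a newborn wire of intensity $a$, which is then discarded. The conditional mean number of reports is $d(n_3+a)$, so
$$
\EE(w_4)-\lambda_4=sd\;\EE\Big(\frac{w_3e_3}{w_3+a}\Big).
$$
By dominated convergence, $a$ times the right side tends to $sd\,b_3<0$ as $a\to\infty$. Fix $a$ so that the ratio is less than one. Now restore the false alarms and the marks. As $\eta\to0$ the output weight is bounded in $L^2$ and converges in probability to $w_4$. We fix $\eta>0$ so small that the ratio is still less than one.

{\em Amplification.} Take a source of ratio $\rho$. Let a newborn wire of intensity $1$ pass through $k$ successive cells. It shares each of them with the merged outputs of $m$ fresh copies of the source, which are discarded after that scan. Let $m\to\infty$ with $k$ fixed. Each bracket is at most $1+CN/m$, where $N$ is the number of reports in the cell, so the products of the brackets are bounded in $L^2$. By the law of large numbers and lemma~\ref{cell}, each bracket converges in probability to $1-d+d/\rho$. The ratio of the new source therefore tends to
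$$
(1-d+d/\rho)^k .
$$
Starting from $\rho<1$ and $k=1$ we obtain a source of ratio $\rho'>1$. Starting from $\rho'$ and a large $k$ we obtain an arbitrarily small ratio.
\end{proof}

This value of $\eta$ is used in the rest of the article.

\begin{defi}
A $C^1$ map $T:(0,\infty)^p\to(0,\infty)^q$ is realizable if, for every compact set $I\subset(0,\infty)^p$ and every $\delta>0$, there are circuits indexed by $m\geq1$, with $p$ inputs and $q$ outputs, such that:
\begin{enumerate}
\item[(a)] their duration and lead do not depend on $m$, and their number of cells and total birth rate are $O(m)$;
\item[(b)] if the input intensities are at most $5m$, so are the output intensities;
\item[(c)] for such inputs, the random map $T_m$ under which input weights $mx$ give output weights $mT_m(x)$ satisfies $\PP(\|T_m-T\|_{C^1(I)}>\delta)\leq Ce^{-cm}$.
\end{enumerate}
\end{defi}

The map $T_m$ depends only on the reports of the run and their marks. In particular, two filters that process the same data apply the same map.

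\begin{prop}\label{universal}
Every $C^1$ map from $(0,\infty)^p$ into $(0,\infty)^q$ is realizable.
\end{prop}

\begin{proof}
The class of realizable maps is closed under $C^1$ convergence on compact sets. It is also closed under composition, as one sees by connecting circuits in series.

We first realize $(x_1,x_2)\mapsto x_1/x_2$. Fix a small $\alpha>0$. By lemma~\ref{source}, merging copies and thinning, there is a source of intensity $1/(sd\alpha)$ and mean weight at most $\alpha^2/2$. Merge $m$ copies of it. By Cram\'er's bound the resulting weight is $m\tau$ with $0\leq\tau\leq\alpha^2$, outside an event of exponentially small probability. Place three wires in one cell: this one, a fraction $\alpha^2$ of the first input, and a fraction $\alpha$ of the second input. After the scan, keep only the wire coming from the first input.

The intensity of the cell is $\lambda m$, with $\lambda=1/(sd\alpha)+O(\alpha)$. By lemma~\ref{cell}, outside another event of exponentially small probability, $T_m$ is as close as we wish in $C^1(I)$ to
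$$
s\alpha^2x_1\Big[1-d+\frac{d\lambda}{\alpha^2x_1+\alpha x_2+\tau}\Big]
=s(1-d)\alpha^2x_1+\frac{sd\alpha\lambda\;x_1}{x_2+\alpha x_1+\tau/\alpha}.
$$
This equals $x_1/x_2+O(\alpha)$ in $C^1(I)$. Division is thus realizable with duration one.

Next let $f_i,f_i'$, $i\leq q$, be nonzero affine forms with nonnegative coefficients. For a small constant $\kappa>0$, one routing produces $2q$ wires with weights $m\kappa f_i(x)$ and $m\kappa f'_i(x)$ and with intensities at most $5m$. Running $q$ divisions in parallel realizes $x\mapsto(f_i(x)/f'_i(x))_{i\leq q}$. Compositions of such maps can copy variables and form sums, quotients and products. They include every map whose components are nonzero polynomials, with nonnegative coefficients, in the variables $t_i=x_i/(1+x_i)$ and $1-t_i=1/(1+x_i)$.

Given $T$ and $I$, write $T$ in the variables $t_i$ and modify it away from $I$ to obtain a positive $C^1$ map on $[0,1]^p$. Its tensor product Bernstein polynomials have the above form. They converge to it in $C^1$, because their partial derivatives are binomial averages of difference quotients.
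\end{proof}

\subsection{Non-cancellation properties}\label{noncancel}

Let $w_n,w'_n$, $n\geq t_0$, be two nonnegative solutions of (\ref{rec}) driven by the same reports. We call the pair {\em admissible} if $w_{t_0}$ and $w'_{t_0}$ are $\Fa_{t_0}$-measurable and
\begin{equation}\label{adm}
w_n(V)\vee w'_n(V)\leq w_\star(V)+1+\sum_{k\geq1}s^kN_{n-k}
\end{equation}
holds for $n=t_0$. By (\ref{mass}) it then holds for all $n\geq t_0$. We put $\Delta_n=w_n-w_n'$.

Given $t\geq t_0$, we compare the true evolution over the next $k\leq L$ steps with two others. Let $\overline w_{t+k}$ and $\overline w'_{t+k}$ be obtained from $w_t$ and $w_t'$ by the resolved recursion, and let $\overline\Delta_{t+k}$ be their difference. Let
$$
\Delta^\emptyset_{t+k}=(s(1-d))^k\Delta_tP^k
$$
be the difference that would result from $k$ empty scans. The $\Ga$-measurable variable
\begin{equation}\label{defH}
H_t=K+w_\star(V)+1+\sum_{k\geq1}s^kN_{t-k}+\sum_{0\leq k<L}N_{t+k}
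\end{equation}
has moments of all orders. It bounds the number of cells, the number of reports in the block, and the total masses along both recursions.

\begin{prop}\label{compare}
For every admissible pair, every $t\geq t_0$, $k\leq L$, and every function $f$ on $V$,
\begin{align}
\EE\Big(\big[\log^+|\Delta^\emptyset_{t+k}(f)/\overline\Delta_{t+k}(f)|\big]^4\,\Big|\,\Fa_t\Big)^{1/4}&\leq C\,H_t^{L+3},\label{cmp1}\\
\EE\Big(\big[\log^+|\overline\Delta_{t+k}(f)/\Delta_{t+k}(f)|\big]^2\,\Big|\,\Fa_t\Big)&\leq\sigma^{-1}H_t^{C'},\label{cmp2}\\
\PP\Big(\|w_{t+k}-\overline w_{t+k}\|_1\vee\|w'_{t+k}-\overline w'_{t+k}\|_1>1\,\Big|\,\Fa_t\Big)&\leq\sigma^{-1}H_t^{C'}.\label{cmp3}
\end{align}
Here $C$ depends only on $(d,\eta)$, and $C'$ may depend on the network but not on $\sigma$.
\end{prop}

The proof is in section~\ref{app1}. The first two estimates are relative: they hold however small $\Delta_t$ is, and whatever the sizes of its different coordinates. A continuity argument would not give this.

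\section{Functional expansion inequalities}\label{expansion}

\subsection{Description of the model}

We construct a network depending on a large integer $m$. Until $m$ and $\sigma$ are fixed in section~\ref{proofmain}, the constants $c,C$ depend only on $s$ and $d$.

Let $(\rho,\vartheta)$ be polar coordinates around the point $(3,3)$, and let $\mathbb A$ be the annulus $1/2\leq\rho\leq3/2$. For $k=1,2$ put $T_k(\rho,\vartheta)=(1,k\vartheta)$ near $\mathbb A$, and extend $T_k$ to a $C^1$ self-map of $(0,\infty)^2$. We say that a $C^1$ map is {\em $k$-accurate} if it sends $\mathbb A$ into itself and if, at each point of $\mathbb A$, its differential preserves the cone $|\dot\rho|\leq|\dot\vartheta|$ and multiplies $\dot\vartheta$ on this cone by a factor in $[2^{-1/100}k,\,2^{1/100}k]$. Every map close enough to $T_k$ in $C^1(\mathbb A)$ is $k$-accurate.

Apply proposition~\ref{universal} to $(T_1,T_2)$ and discard one of the two pairs of outputs. This gives a {\em holding circuit} and a {\em doubling circuit}, which are $1$-accurate and $2$-accurate respectively, outside events of probability at most $Ce^{-cm}$. They have a common duration $L_1$ and a common lead $L_0$, independent of $m$. Set
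$$
J=\lceil12\log_2m\rceil,\qquad L=L_0+JL_1+2 .
$$
Cell $0$ consists of $o$ and of a {\em probe} node $o'$ that receives no transitions, with $\beta(o)=m$ and $\beta(o')=1$. We describe the rest of the network by following the run that starts at time $t$.
\begin{enumerate}
\item The probe wire is scanned in cell $0$ at time $t$, and then alone in $L_0$ further cells. Let $m^3\tau$ be its resulting weight.
\item A fraction $m^{-2}$ of this wire is sent to each of $J+1$ {\em lines}. A line consists of two wires. The first receives the fraction of the probe and births at rate $3m$. The second receives births at rate $4m$. Every line thus starts with weights $m(3+\tau,4)$.
\item Line $i$, $0\leq i\leq J$, passes through $i$ doubling circuits and then $J-i$ holding circuits.
\item Each of the resulting wires receives births at rate $m$ and is scanned alone at time $t+L-1$, at an {\em output node}. Its targets then move to $o$.
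\end{enumerate}
Thus the network reads the weight of $o$, amplifies its variations, and returns the result to $o$. Every node leads to $o$ within $L$ steps. All the scans of the run other than the one in cell $0$ take place after time $t$.

From now on, admissible pairs are also required to give weight $1$ to $o'$ at time $t_0$. They do so automatically at later times.

The quantities $K$, $w_\star(V)$ and $\EE(N_n)$ are $O(m\log^2m)$. A Poisson variable of mean $\lambda$ has $L^p$ norm at most $C(\lambda+p)$, so the $L^m$ norm of $H_t$ is $O(m\log^3m)$. For large $m$ this yields
\begin{equation}\label{momH}
\PP(H_t>m^2)\leq e^{-m}\qquad\mbox{and}\qquad\EE(H_t^p)\leq m^{2p}\quad(1\leq p\leq m).
\end{equation}
Let $\Omega_t$ be the event on which the following three conditions hold:
\begin{itemize}
\item $H_t\leq m^2$;
\item all $J(J+1)$ holding and doubling circuits of the run that starts at $t$ are accurate;
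\item cell $0$ at time $t$, and every output cell at time $t+L-1$, contain a report with mark at most $1$.
\end{itemize}
In each of the latter cells the number of such reports is Poisson with mean at least $cm$. Hence, for large $m$,
\begin{equation}\label{good}
\PP(\Omega_t^c)\leq e^{-cm}.
\end{equation}
The event $\Omega_t$ involves only the discrete data and the marks at times $t,\ldots,t+L-1$. It depends neither on $\sigma$ nor on the pair of filters, and $\PP(\Omega_t^c\,|\,\Fa_t)=\PP(\Omega_t^c\,|\,\Ga)$.

\subsection{Expansion over one block}

\begin{lem}\label{amplify}
Let $m$ be large and consider an admissible pair. On $\Omega_t$, the resolved weights of all output nodes at time $t+L-1$ lie in $[m,6m]$, and some output node $v$ satisfies
\begin{equation}\label{gain}
|\overline\Delta_{t+L-1}(v)|\geq m^{2/3}\min\left(1,m^4|\Delta_t(o)|\right).
\end{equation}
\end{lem}

\begin{proof}
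After its first scan the probe has weight $s[1-d+\sum_y(\xi_y+1+w_t(o))^{-1}]$, the sum being over the reports in cell $0$. All terms of the sum decrease with $w_t(o)$, one of them has $\xi_y\leq1$, and $w_t(o),w_t'(o)\leq m^2$. The two probe weights therefore differ by at least $s|\Delta_t(o)|/(m^2+2)^2$. Each of the next $L_0$ scans applies a map with derivative at least $s(1-d)$. Since all weights are at most $m^2$, the two values of $\tau$ satisfy
$$
0\leq\tau,\tau'\leq1/m,\qquad|\tau-\tau'|\geq c\,m^{-7}|\Delta_t(o)| .
$$
The segment from $(3+\tau,4)$ to $(3+\tau',4)$ lies in $\mathbb A$ and its tangent lies in the cone. For large $m$ the angle $\Theta$ that it sweeps satisfies $m^{-8}|\Delta_t(o)|\leq\Theta\leq1/m$.

On $\Omega_t$ the images of this segment stay in $\mathbb A\subset[3/2,9/2]^2$, which proves the first claim. Their tangents stay in the cone. Since $2^{J/100}\leq m^{1/8}$ for large $m$, the image at the end of line $i$ sweeps, monotonically, an angle
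$$
\Theta_i\in\left[m^{-1/8}2^i\Theta,\ m^{1/8}2^i\Theta\right].
$$
Take the largest $i\leq J$ such that $2^i\Theta\leq m^{-1/8}$. As $2^J\geq m^{12}$, we obtain
$$
m^{-1/8}\min\left(m^{-1/8}/2,\ m^4|\Delta_t(o)|\right)\leq\Theta_i\leq1 .
$$
Two points of $\mathbb A$ at an angle $\Theta_i\leq1$ differ by at least $\Theta_i/5$ in some coordinate. Multiplying by $m$ gives (\ref{gain}), because $m^{3/4}/10\geq m^{2/3}$ for large $m$.
\end{proof}

We measure the separation of the two filters by
$$
W_n=\min\left(|\Delta_n(o)|,\,|\Delta_n(V)|\right).
$$
The first quantity is the one that the network amplifies. The second is the one that survives $L$ empty scans. We write $\gamma_n,\gamma_n'$ for the intensities associated with $w_n,w_n'$ by lemma~\ref{embed}.

\begin{prop}\label{block}
Let $\delta>0$ and $r<\infty$. For $m$ large enough, and then $\sigma$ large enough, there is a stationary sequence $\kappa_t\geq0$, obtained by shifting one function of the discrete data, with $\EE(\kappa_t^2)\leq\delta^2$, such that the following hold for every admissible pair and every $t\geq t_0$.
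\begin{enumerate}
\item[(i)] The variable $U_t=\log^+\big(\min(m^{-3},mW_t)/W_{t+L}\big)$ satisfies $\EE(U_t^2\,|\,\Fa_t)\leq\kappa_t^2$.
\item[(ii)] On $\{W_t\geq m^{-4}\}$ we have $\PP\big(\|\gamma_{t+L-1}-\gamma'_{t+L-1}\|_\Oa<r\,\big|\,\Fa_t\big)\leq\kappa_t^2$.
\item[(iii)] With $a_t=\min(m^{-4},|\Delta_t(o)|)$ we have $\PP(W_{t+L}<a_t\,|\,\Fa_t)\leq\kappa_t^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\overline W=\min(|\overline\Delta_{t+L}(o)|,|\overline\Delta_{t+L}(V)|)$. Then $U_t\leq X_1+X_2+X_3$, where
$$
X_1=1_{\Omega_t}\log^+\frac{ma_t}{\overline W},\qquad
X_2=1_{\Omega_t^c}\log^+\frac{mW_t}{\overline W},\qquad
X_3=\log^+\frac{\overline W}{W_{t+L}} .
$$

To bound $X_1$ we may assume $a_t>0$. On $\Omega_t$ let $v$ maximize $|\overline\Delta_{t+L-1}(v)|$ among the output nodes, and let $x,x'\in[m,6m]$ be its two resolved weights. By lemma~\ref{amplify}, $|x-x'|\geq m^4a_t$. Order the reports in a $\Ga$-measurable way, and let $\xi$ be the first mark not exceeding $1$ in the cell of $v$ at time $t+L-1$. Condition on $\Fa_{t+L-1}$, on the set of reports at that time whose marks do not exceed $1$, and on all marks at that time except $\xi$. These data determine $\Omega_t$, $x$ and $x'$, and $\xi$ has a conditional density bounded by $C$ on $(0,1]$.

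Since $v$ is alone in its cell and $P(v,o)=1$, each of $\overline\Delta_{t+L}(o)$ and $\overline\Delta_{t+L}(V)$ is the sum of a term that does not depend on $\xi$ and of
$$
s\Big(\frac x{\xi+x}-\frac{x'}{\xi+x'}\Big)=s(x-x')\,\frac{\xi}{(\xi+x)(\xi+x')} .
$$
The last fraction has derivative $(xx'-\xi^2)/[(\xi+x)(\xi+x')]^2\geq c\,m^{-2}$ on $(0,1]$. Both differences are therefore monotone in $\xi$, with slope at least $c\,m^2a_t$ in absolute value. It follows that
$$
\PP(X_1>u\,|\,\Fa_t)\leq Ce^{-u}/m\quad(u\geq0),\qquad\mbox{and so}\qquad\EE(X_1^2\,|\,\Fa_t)\leq C/m .
$$

For $X_2$, note that $\Delta^\emptyset_{t+L}(o)=\Delta^\emptyset_{t+L}(V)=(s(1-d))^L\Delta_t(V)$. Since $H_t\geq m\geq L$, estimate (\ref{cmp1}) and the Cauchy--Schwarz inequality give
$$
\EE(X_2^2\,|\,\Fa_t)\leq C\,\PP(\Omega_t^c\,|\,\Ga)^{1/2}H_t^{2L+6}.
$$
By (\ref{cmp2}), $\EE(X_3^2\,|\,\Fa_t)\leq4\sigma^{-1}H_t^{C'}$. This proves (i) with
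$$
\kappa_t^2=C\left(m^{-1}+\PP(\Omega_t^c\,|\,\Ga)^{1/2}H_t^{2L+6}+\sigma^{-1}H_t^{C'}\right).
$$
The event in (iii) is contained in $\Omega_t^c\cup\{X_1+X_3>\log m\}$. So (iii) follows from Markov's inequality, after enlarging $C$.

For (ii), take $\sigma\geq3m$ and $m^{2/3}-4\geq r$. On $\Omega_t$ the right side of (\ref{regions}) is at most $1$. If moreover $W_t\geq m^{-4}$ and the event in (\ref{cmp3}) does not occur for $k=L-1$, then (\ref{gain}) gives $\|\gamma_{t+L-1}-\gamma'_{t+L-1}\|_\Oa\geq m^{2/3}-4$.

Finally, by (\ref{momH}) and (\ref{good}),
$$
\EE(\kappa_t^2)\leq C\left(m^{-1}+e^{-cm}m^{4L+12}+\sigma^{-1}\EE(H_t^{C'})\right).
$$
Since $L=O(\log m)$, the first two terms tend to zero as $m\to\infty$. For fixed $m$ the third tends to zero as $\sigma\to\infty$.
\end{proof}

As $\gamma_\star(1)=O(m\log^2m)$, the threshold $m^{2/3}-4$ exceeds $\gamma_\star(1)^{3/5}$ for large $m$, as announced in the introduction.

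\subsection{Proof of theorem~\ref{main}}\label{proofmain}

Choose $\delta>0$ with $4\delta+257\delta^2\leq\epsilon/2$, and fix $m$ and $\sigma$ as in proposition~\ref{block}. Lemma~\ref{embed} provides the model and the family $\Oa$. Constants may now depend on this model. Put $t_i=t_0+iL$. The following lemma is proved in section~\ref{app2}.

\begin{lem}\label{averages}
Let $X_i\geq0$ be $\Fa_{t_{i+1}}$-measurable, with $\EE(X_i^2\,|\,\Fa_{t_i})\leq\kappa_{t_i}^2$. Then $\limsup_n\frac1n\sum_{i<n}X_i\leq\delta$ almost surely, and for every $n\geq1$,
$$
\PP\Big(\max_{1\leq k\leq n}\frac1k\sum_{i=n-k}^{n-1}X_i>\frac12\Big)\leq4\delta+256\delta^2 .
$$
\end{lem}

\begin{cor}\label{separate}
For an admissible pair, let $F_n$ be the event that $\|\gamma_t-\gamma'_t\|_\Oa<r$ at time $t=t_n+L-1$. Then for every $n\geq1$,
$$
\PP(F_n)\leq\PP\left(W_{t_0}<e^{-n/2}\right)+\epsilon/2 .
$$
If $W_{t_0}>0$ almost surely, then $\limsup_n\frac1n\sum_{i<n}1_{F_i}\leq\epsilon$ almost surely.
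\end{cor}

\begin{proof}
Work on $\{W_{t_0}>0\}$, and put $G_i=\log^+(m^{-3}/W_{t_i})$. By the definition of $U_t$, and since $\log m\geq1$,
\begin{equation}\label{lindley}
G_{i+1}\leq(G_i-1)^++U_{t_i}.
\end{equation}
In particular all $G_i$ are almost surely finite. Iterating (\ref{lindley}) gives
$$
G_n\leq\max\Big\{G_0-n+\sum_{i<n}U_{t_i},\ \max_{1\leq k\leq n}\Big(1-k+\sum_{i=n-k}^{n-1}U_{t_i}\Big)\Big\}.
$$
Suppose that $W_{t_0}\geq e^{-n/2}$, so that $G_0\leq n/2$. Outside the event of lemma~\ref{averages}, applied to $X_i=U_{t_i}$, we get $G_n\leq1/2$, and hence $W_{t_n}\geq m^{-4}$. The first claim now follows from proposition~\ref{block}(ii).

From (\ref{lindley}) we also have $G_{i+1}\leq G_i-1_{G_i\geq1}+U_{t_i}$. Summing, and using lemma~\ref{averages}, we see that the indices with $G_i\geq1$ have upper density at most $\delta$. By proposition~\ref{block}(ii), the lemma also applies to the indicators of $F_i\cap\{G_i<1\}$. The upper density of the events $F_i$ is thus at most $2\delta\leq\epsilon$.
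\end{proof}

The filters of theorem~\ref{main} correspond to $w_0=w_\star$ and $w_0'=w_\star+\theta1_o$. This pair is admissible from every time $t_0\in\{0,\ldots,L-1\}$. After $t_0$ empty scans its difference would be $-(s(1-d))^{t_0}\theta1_o$. Estimates (\ref{cmp1}) and (\ref{cmp2}), with $t=0$ and $k=t_0$, therefore give
$$
\EE\left(\log^+(\theta/W_{t_0})\right)\leq C
$$
uniformly in $\theta$. Hence $W_{t_0}>0$ almost surely, and by Markov's inequality $\PP(W_{t_0}<e^{-n/2})\leq\epsilon/2$ for all $n\geq C\log(2/\theta)$. Applying corollary~\ref{separate} to each of the $L$ values of $t_0$ proves (\ref{main1}) and (\ref{main2}).\qed

\section{Stochastic particle approximations}\label{particles}

We prove theorem~\ref{approx} by a two-point argument. In each case we exhibit two inputs that the scheme does not distinguish and that the exact filter separates.

\subsection{Particle schemes}

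Let $\theta=1/(12N)$ and let $v$ be an output node, so that $w_\star(v)\geq m$. Consider the two intensities
$$
\gamma_0=\gamma_\star\quad\mbox{and}\quad\gamma'_0=\gamma_\star+\theta(\Lambda_o-\Lambda_v).
$$
They have the same mass, $\|\gamma_0-\gamma_0'\|_{\rm tv}\leq2\theta$, and the pair is admissible with $|\Delta_0(o)|=\theta$. Drive both filters with the stationary data. By proposition~\ref{block}(iii), $W_L\geq\min(m^{-4},\theta)$ with probability at least $1-\delta^2$. Corollary~\ref{separate}, with $t_0=L$, gives a time $n\leq C\log(2N)$ at which $\|\gamma_n-\gamma_n'\|_\Oa\geq r$ with probability at least $1-\epsilon\geq11/12$.

The two sets of $N$ initial samples can be coupled, independently of the data, so that they coincide with probability at least $1-N\theta=11/12$. When they do, and the same random seed is used, the two runs of the scheme return the same estimate. By the triangle inequality, the probabilities of an error of at least $r/2$ in the two runs add up to at least $5/6$.

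Now draw the initial population of the second run from $\gamma_0'$ instead of $\gamma_\star$. The two Poisson processes can be coupled to coincide with probability at least $1-2\theta\geq5/6$. The sum of the two error probabilities is thus still at least $2/3$, and (\ref{fail}) holds for one of the two initial intensities.\qed

\subsection{Finite memory schemes}

Outside an event of probability at most $e^{-dm}$, which we may assume is less than $1/36$, cell $0$ contains a report at time $0$. Let $y$ be the first one, and write $z=z_y$. Let $\Ha$ be generated by the discrete data, the seed, and all Gaussian variables at time $0$ except $z$. Given $\Ha$, the value of $S_1$ partitions the possible values of $z$ into at most $2^b$ sets.

Using auxiliary randomness, let $z'$ be a conditionally independent copy of $z$ given $\Ha$ and $S_1$. Form a second data sequence by replacing $z$ with $z'$. The two sequences have the same joint law with the seed, and they lead to the same state $S_n$ for all $n\geq1$. The corresponding exact filters, both started from $\gamma_\star$, form an admissible pair from time $t_0=1$.

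The conditional density $f$ of $z$ given $\Ha$ is at most $1/2$. Summing over the sets $I$ of the partition that have positive measure, we find
$$
\PP(|z-z'|\leq u\,|\,\Ha)=\sum_I\int_If(x)\,\frac{\int_{I\cap[x-u,x+u]}f}{\int_If}\,dx\leq2^bu .
$$
By (\ref{rec}), each of $w_1(o)$ and $w_1(V)$ has the form $a_1+a_2/(\xi_y+a_3)$, with $\Ha$-measurable coefficients and $a_2,a_3>0$. The laws of these coefficients, of $z$ and of $z'$ do not depend on the scheme. Restricting them to suitable compact sets, we find $c>0$, independent of the scheme, such that $W_1\geq c|z-z'|$ outside a further event of probability $1/36$. Taking $u=2^{-b}/36$ and decreasing $c$ gives
$$
\PP(W_1<c\,2^{-b})\leq1/12 .
$$
By corollary~\ref{separate} there is $n\leq C(b+1)$ at which the two exact filters differ by at least $r$ with probability at least $5/6$. The scheme returns the same estimate for both. Its two errors have the same law, so each is at least $r/2$ with probability at least $5/12$.\qed

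\section{Appendix}

\subsection{Proof of proposition~\ref{compare}}\label{app1}

\begin{lem}\label{poly}
Let $\Pa$ be a real polynomial in $n$ variables, of degree at most $D$. Let $X_1,\ldots,X_n$ be independent positive random variables whose logarithms have densities bounded by $a$. Then for every $p\geq1$,
$$
\EE\Big(\big[\log^+|\Pa(0)/\Pa(X)|\big]^p\Big)^{1/p}\leq C_p\,nD\,a^{1/p}.
$$
\end{lem}

\begin{proof}
We may assume $\Pa(0)\neq0$. For $n=1$, write $\Pa(x)/\Pa(0)=\prod_i(1-x/r_i)$, where the $r_i$ are the complex roots. For $x>0$ we have $|1-x/r_i|\geq\big|1-x/|r_i|\big|$, and
$$
\EE\Big(\big[\log^-\big|1-X_1/|r_i|\big|\big]^p\Big)\leq a\int_\RR\big[\log^-|1-e^u|\big]^pdu=a\,C_p^p<\infty .
$$
Minkowski's inequality gives the result. For general $n$, replace the zeros by $X_1,\ldots,X_n$ one at a time, and apply the case $n=1$ conditionally at each step.
\end{proof}

We condition on $\Fa_t$ and write $H=H_t\geq2$. Sums and products over $y$ run over the reports at times $t,\ldots,t+k-1$.

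\medskip\noindent{\em Rational structure.}
For a report $y$ put $n_y=(-2j_y,1)$. The cells were placed on a parabola so that
$$
\langle p_j-p_{j_y},n_y\rangle=(j-j_y)^2 .
$$
Set $\omega_y=\exp(\sigma\langle u_y,n_y\rangle/|n_y|^2)$. By (\ref{marks}),
$$
\chi_y(j)=c_y(j)\,\omega_y^{(j-j_y)^2},
$$
where $c_y(j_y)=1$ and $c_y(j)>0$ depends on $u_y$ only through its component orthogonal to $n_y$. The variables $\omega_y$ are independent of each other, of the coefficients $c_y(j)$ and of the marks. The density of $\log\omega_y$ is at most $K/\sigma$, and that of $\log\zeta_y$ is at most $1$.

Regard the $\zeta_y$ and $\omega_y$ as indeterminates in (\ref{rec}). Setting $\omega=0$ gives the resolved recursion. Setting $\zeta=0$ as well gives the recursion with empty scans, with all $Z_y$ equal to $1$. Define
$$
\Da_0=1,\qquad\Da_{i+1}=\Da_i\prod_{y\in\Ra_{t+i}}(\Da_iZ_y).
$$
Suppose that $\Da_i$ and the coordinates of $\Da_iw_{t+i}$ are polynomials of degree at most $D_i$. For $y\in\Ra_{t+i}$, the expressions $\Da_iZ_y$ and $\Da_i\zeta_y\chi_y(j)$ are then polynomials of degree at most $D_i+K^2$. By (\ref{rec}) the supposition holds at rank $i+1$, with $D_{i+1}=D_i+N_{t+i}(D_i+K^2)$. Since $1+N_{t+i}\leq H$, induction from $D_0=0$ gives
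$$
D_k\leq H^{L+2}\qquad\mbox{and}\qquad\Da_k=\prod_yZ_y^{e_y},\quad\mbox{with } e_y\geq0,\ \sum_ye_y\leq H^L .
$$
The same holds for $w'$. Consequently
\begin{equation}\label{rational}
\Delta_{t+k}(f)=\frac{\Pa(\zeta,\omega)}{\Da_k\Da_k'},\qquad
\overline\Delta_{t+k}(f)=\frac{\Pa(\zeta,0)}{\overline\Da_k\overline\Da_k'},\qquad
\Delta^\emptyset_{t+k}(f)=\Pa(0,0),
\end{equation}
where $\Pa$ is a polynomial of degree at most $2H^{L+2}$ and bars denote values at $\omega=0$.

\medskip\noindent{\em Proof of (\ref{cmp1}).}
The polynomial $\Pa(\cdot,0)$ has $\Fa_t$-measurable coefficients and at most $H$ variables. By lemma~\ref{poly}, the $L^4$ norm of $\log^+|\Pa(0,0)/\Pa(\zeta,0)|$ is at most $CH^{L+3}$. Moreover $1\leq\overline Z_y\leq1+\zeta_yH$, so that $0\leq\log\overline\Da_k\leq H^{L+1}\sum_y\zeta_y$. This has $L^4$ norm at most $CH^{L+2}$, and likewise for $\overline\Da_k'$. The estimate follows from (\ref{rational}).

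\medskip\noindent{\em Proof of (\ref{cmp3}).}
Put $\chi_*=\sum_y\sum_{j\neq j_y}\chi_y(j)$, $\zeta_*=1+\sum_y\zeta_y$ and $\varepsilon_i=\|w_{t+i}-\overline w_{t+i}\|_1$. A report $y\in\Ra_{t+i}$ adds the measure $\nu_y/Z_y$ in (\ref{rec}), where $\nu_y(v)=\zeta_y\chi_y(j(v))w_{t+i}(v)$. We have
$$
|Z_y-\overline Z_y|\vee\|\nu_y-\overline\nu_y\|_1\leq\zeta_*H(\chi_*+\varepsilon_i).
$$
Since $Z_y\geq1$ and $\|\overline\nu_y\|_1\leq\overline Z_y$, the added measures differ by at most twice this bound. Summing over the reports gives $\chi_*+\varepsilon_{i+1}\leq3H^2\zeta_*(\chi_*+\varepsilon_i)$. As $\varepsilon_0=0$, all the $\varepsilon_i$ and all the $|Z_y-\overline Z_y|$ are at most
$$
X=(3H^2\zeta_*)^L\chi_* .
$$
For $j\neq j_y$ we have $\EE(\chi_y(j)^{1/2}\,|\,\Fa_t)=\exp(-\sigma^2|p_j-p_{j_y}|^2/8)\leq e^{-\sigma^2/8}$. The variables $\zeta_*$ and $\chi_*$ are conditionally independent. Hence
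\begin{equation}\label{halfmoment}
\EE(X^{1/2}\,|\,\Fa_t)\leq\sigma^{-1}H^{C'},
\end{equation}
and (\ref{cmp3}) follows from Markov's inequality.

\medskip\noindent{\em Proof of (\ref{cmp2}).}
Apply lemma~\ref{poly} to the variables $\omega_y$, conditionally on the marks and the coefficients $c_y(j)$. The $L^2$ norm of $\log^+|\Pa(\zeta,0)/\Pa(\zeta,\omega)|$ is at most $CH^{L+3}(K/\sigma)^{1/2}$. Since $\overline Z_y\geq1$,
$$
\log(\Da_k/\overline\Da_k)\leq H^L\log(1+X)\leq4H^LX^{1/4},
$$
and likewise for $\Da_k'$. Together with (\ref{rational}) and (\ref{halfmoment}), this proves (\ref{cmp2}) after enlarging $C'$.\qed

\subsection{Proof of lemma~\ref{averages}}\label{app2}

The discrete data are a function, commuting with the shift, of an independent and identically distributed sequence: the false alarms at time $n$ together with the life histories of the targets born at time $n$. The sequence $(\kappa_{t_i})$ is therefore stationary and ergodic, with mean at most $\delta$. We have $X_i\leq\kappa_{t_i}+Y_i$, where the $Y_i=X_i-\EE(X_i\,|\,\Fa_{t_i})$ are martingale differences with $\EE(Y_i^2)\leq\delta^2$. The first claim follows from the ergodic theorem and the strong law for martingales.

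By the maximal ergodic inequality, the probability that some average $\frac1k\sum_{i=n-k}^{n-1}\kappa_{t_i}$ exceeds $1/4$ is at most $4\delta$. Put $Y_i=0$ for $i<0$. If $\sum_{i=n-k}^{n-1}Y_i>k/4$ for some $k\in[2^l,2^{l+1})$, then a partial sum of $Y_{n-2^{l+1}},\ldots,Y_{n-1}$ exceeds $2^l/8$ in absolute value. By Doob's inequality this has probability at most $128\,\delta^22^{-l}$. Summing over $l\geq0$ gives the second claim.\qed

\subsection{Proof of proposition~\ref{positive}}\label{app3}

For finite positive measures with densities $f,f'$ with respect to a common dominating measure, let ${\rm Hel}=\int(\sqrt f-\sqrt{f'})^2$. This squared Hellinger distance is homogeneous, subadditive in the pair of measures, and not increased by Markov transitions.

For an observation $y$, let $f,f'$ be the densities of $\gamma_n,\gamma_n'$, and consider the vectors $a=(\sqrt{h(y)},\sqrt{d\,g(\cdot,y)f})$ and $a'=(\sqrt{h(y)},\sqrt{d\,g(\cdot,y)f'})$ of $\RR\oplus L^2$. The two measures that $y$ adds in the update have as densities the squares of the second components of $a/|a|$ and $a'/|a'|$. Moreover
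$$
\Big|\frac a{|a|}-\frac{a'}{|a'|}\Big|^2\leq\frac{|a-a'|^2}{|a|\,|a'|}\leq\frac{|a-a'|^2}{h(y)} .
$$
It follows that
$$
{\rm Hel}(\gamma_{n+1},\gamma'_{n+1})\leq s\,(1-d+d\,\ell_n)\,{\rm Hel}(\gamma_n,\gamma_n'),
\qquad\ell_n=\|g\|_\infty\,\Ya_n(1/h).
$$
Let $\ell^*\geq\ell_0$ be the value that $\ell_0$ would take if all targets were detected. Its law does not depend on $d$, and $\PP(\ell^*=0)>0$. Since $\log(1/h(y))\leq C(1+|y|^2)$, we have $\EE\log(1+\ell^*)<\infty$. Therefore
$$
\log s+\EE\log(1-d+d\,\ell_0)\leq\log s+\PP(\ell^*=0)\log(1-d)+\EE\log(1+d\,\ell^*)
$$
is negative when $d$ is close to $0$ or to $1$. By the ergodic theorem the Hellinger distance then decays exponentially, almost surely. The total masses grow at most linearly, because each observation adds at most one unit. The Cauchy--Schwarz inequality gives exponential decay in total variation.\qed

\end{document}
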